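\documentclass[epj]{svjour}
\usepackage{amsmath,bm,slashed}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\title{Multi-Pion Continua of the Nucleon Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
The pionic continua in the spectral functions of the electromagnetic nucleon form factors have so far been calculated for two and three pions. We derive the $n$-pion continuum near its threshold for every $n$, to leading order in covariant chiral perturbation theory and in the ratio of the pion and nucleon masses. The result is a power law with a closed-form coefficient, multiplied by an explicit scaling function which contains the anomalous threshold and is always smaller than one. We also bound the complete leading-order four- and five-pion continua at physical masses. Their threshold regions change the space-like electric form factors by less than $2.5\times10^{-4}$, which is too little to produce a bump in $G_E^n$.}
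\maketitle

\section{Introduction}
\label{sec:intro}

The electromagnetic form factors describe how charge and magnetization are distributed in the nucleon. Dispersion relations connect them to the hadronic states that couple to the photon. The lightest of these states consist of pions, and they determine the nucleon structure at large distances.

The $2\pi$ continuum has been studied since the work of Frazer and Fulco \cite{FF}. A singularity just below its threshold produces a shoulder in the isovector spectral functions, which is essential for the radii \cite{HP}. This continuum was re-evaluated with precise pion form factor data in Refs.~\cite{BHM,Hammer} and with Roy--Steiner amplitudes in Ref.~\cite{Hof}. The $3\pi$ continuum was obtained by Bernard, Kaiser, and Mei\ss ner in heavy baryon chiral perturbation theory (ChPT) \cite{BKM}. Kaiser and Passemar evaluated it numerically in covariant ChPT and found that the heavy baryon result is too large by a factor of 2 to 3 near threshold \cite{KP}. To our knowledge, no continuum with more pions has been calculated. Current analyses omit them \cite{LHM,KLM}, on the grounds of chiral counting and the small inelasticity in the meson sector.

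This leaves a question open. Hammer \cite{Hammer} found that the bump in the neutron electric form factor proposed by Friedrich and Walcher \cite{FW} requires effective poles near the $3\pi$, $4\pi$, and $5\pi$ thresholds. He asked whether these continua are enhanced like the $2\pi$ continuum, and considered it unlikely. Mesonic data alone cannot decide the question. An enhancement would come from the $n\pi\to N\bar N$ amplitude, which contains up to $n-1$ nearly singular nucleon propagators.

In this paper, we calculate the threshold region of the $n$-pion continuum for arbitrary $n$. The main result is Eq.~(\ref{main}). It contains the known threshold behavior for $n=2,3$ as special cases. In Sec.~\ref{sec:bound}, we bound the sum of all leading-order graphs for $n=4,5$ without expanding in the pion momenta or in the inverse nucleon mass. The consequences for the pion cloud are discussed in Sec.~\ref{sec:cloud}.

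\section{Definitions}
\label{sec:def}

We work in the isospin limit, with nucleon mass $M$, pion mass $m$, and pion decay constant $f$. The current matrix element is $\bar u(p'){\cal F}^\lambda u(p)$, where
\begin{equation}
{\cal F}^\lambda=F_1(t)\gamma^\lambda+\frac{iF_2(t)}{2M}\sigma^{\lambda\nu}q_\nu\,,
\end{equation}
$q=p'-p$, and $t=q^2$. The Sachs form factors are $G_E=F_1+tF_2/4M^2$ and $G_M=F_1+F_2$. Their isospin decomposition is $G=G^s+\tau^3G^v$.

We use the lowest-order chiral Lagrangian in Weinberg's variables $\bm\chi=\bm\pi/2f$ \cite{Wei},
\begin{align}
{\cal L}={}&\bar N(i\slashed\partial-M)N
+2f^2\left[\frac{(\partial\bm\chi)^2}{(1+\chi^2)^2}-\frac{m^2\chi^2}{1+\chi^2}\right]\nonumber\\
&-\bar N\gamma^\lambda\bm\tau\cdot
\frac{\bm\chi\times\partial_\lambda\bm\chi+g_A\gamma_5\partial_\lambda\bm\chi}{1+\chi^2}\,N\,.
\label{L}
\end{align}
The pion field equation is
\begin{equation}
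(\partial^2+m^2)\bm\chi=
\frac{4(\bm\chi\cdot\partial_\lambda\bm\chi)\partial^\lambda\bm\chi-2\bm\chi(\partial\bm\chi)^2}{1+\chi^2}\,.
\label{eom}
\end{equation}
The pionic electromagnetic current is the isospin current plus one half of the anomalous baryon current \cite{WZW},
\begin{equation}
j^\lambda=\frac{4f^2(\bm\chi\times\partial^\lambda\bm\chi)_3}{(1+\chi^2)^2}
-\frac{\epsilon^{\lambda\nu\rho\sigma}\partial_\nu\bm\chi\cdot(\partial_\rho\bm\chi\times\partial_\sigma\bm\chi)}{3\pi^2(1+\chi^2)^3}\,,
\label{j}
\end{equation}
with $\epsilon^{0123}=1$.

\section{Spectral Decomposition}
\label{sec:spec}

The $n$-pion state is isovector for even $n$ and isoscalar for odd $n$. Its contribution to the absorptive part is
\begin{equation}
\im{\cal F}^\lambda=\frac{1}{2\,n!}\sum_{a_1\ldots a_n}\int d\Phi_n\,
{\cal J}^\lambda_{a_1\ldots a_n}\,{\cal N}_{a_1\ldots a_n}\,.
\label{cut}
\end{equation}
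Here $d\Phi_n$ is the invariant phase space, the $a_j$ are isospin indices, ${\cal J}^\lambda$ is the matrix element of $j^\lambda$ between the vacuum and $n$ pions, and ${\cal N}$ is the amplitude for their absorption by the nucleon. By \emph{leading order} we mean that ${\cal J}^\lambda$ and ${\cal N}$ are the tree amplitudes from Eqs.~(\ref{L},\ref{j}). The form factor graphs then have $n-1$ loops.

We write $\mu=\sqrt t=nm+E<2M$ and $\bar M^2=M^2-t/4$. In the rest frame of $q$, the pions have energies $\omega_j$ and momenta $\bm k_j=(k_{jx},k_{jy},k_{j\parallel})$. The last component is taken along the imaginary nucleon momentum. A complex Lorentz transformation leads to the continued Breit frame,
\begin{align}
&q=(0;0,0,-i\mu)\,,\qquad p+p'=(2\bar M;0,0,0)\,,\nonumber\\
&k_j=(-ik_{j\parallel};k_{jx},k_{jy},-i\omega_j)\,.
\label{frame}
\end{align}
For spinors normalized to $\bar uu=1$, the matrix elements in this frame are
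\begin{equation}
{\cal F}^0\to G_E\,,\qquad {\cal F}^x\to\frac{\mu}{2M}\,\sigma_yG_M\,.
\label{breit}
\end{equation}
Suppose the nucleon has absorbed $j$ pions with total four-momentum $K_j$. If $\Omega_j$ and $\bm K_j$ are their energy and momentum in the rest frame of $q$, and $Q_j=K_{j\parallel}$, its propagator has the denominator
\begin{equation}
M^2-(p+K_j)^2=\Omega_j(\mu-\Omega_j)+\bm K_j^2+2i\bar MQ_j\,.
\label{den}
\end{equation}
The real part is at least $j(n-j)m^2$.

Eq.~(\ref{den}) varies rapidly for momenta of order $m^2/M$, as is familiar for $n=2$ \cite{BKM,GW}. To retain this variation, we expand in $\varepsilon=m/M$ at fixed $n$ and fixed
\begin{equation}
\xi=8M^2E/m^3\,.
\end{equation}
All $\bm k_j$ are then of order $\varepsilon m$. The value of $\xi>0$ is arbitrary, and $\xi\to\infty$ is the limit of a static nucleon.

\section{Multi-Pion Currents}
\label{sec:cur}

We obtain ${\cal J}^\lambda$ with Brown's method of classical generating functions \cite{Brown}. Let
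\begin{equation}
\bm\zeta(x)=\frac1f\sum_{j=1}^n\eta_j\,\bm e_{a_j}e^{ik_j\cdot x}\,,
\end{equation}
where the $\bm e_a$ are isospin unit vectors and the $\eta_j$ are formal parameters. One solves Eq.~(\ref{eom}) by iteration, starting from $\bm\chi=\bm\zeta/2$. The amplitude ${\cal J}^\lambda$ is the coefficient of $\eta_1\cdots\eta_n$ in $j^\lambda(0)$.

Momenta enter the iteration only through the products $k_i\cdot k_j=m^2+O(\bm k^2)$ and through propagators $1/(K^2-m^2)$ with $K^2\ge9m^2$. Up to corrections of order $\bm k^2/m^2$, the field $\bm\chi$ is therefore the same local function of $\bm\zeta$ as for pions at rest. For pions at rest, $\bm\chi$ is parallel to the fixed direction of $\bm\zeta$. With $\chi=\tan(\theta/2)$, Eq.~(\ref{eom}) becomes $\ddot\theta+m^2\sin\theta=0$. The solution that starts with $\zeta\propto e^{imx^0}$ is the sine-Gordon kink $\theta=4\arctan(\zeta/4)$. Hence
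\begin{equation}
\bm\chi=\frac{\bm\zeta}{2(1-Y)}\,,\qquad Y=\frac{\zeta^2}{16}\,.
\end{equation}

Inserting this into Eq.~(\ref{j}) multiplies the lowest isovector term by $(1-Y)^2/(1+Y)^4$ and the lowest isoscalar term by $(1-Y)^2/(1+Y)^5$. Let $n=2\ell+2$ or $n=2\ell+3$. The coefficients of $\zeta^{2\ell}$ in these two functions are
\begin{equation}
c_n=\left(-\frac1{16}\right)^{\ell}\times
\begin{cases}n(n^2+2)/12\,,&n\text{ even}\,,\\ (n^2-1)(n^2+3)/96\,,&n\text{ odd}\,.\end{cases}
\label{cn}
\end{equation}
In particular, $c_2=c_3=1$, $c_4=-3/8$, and $c_5=-7/16$.

In the frame (\ref{frame}), the derivatives act on pion $j$ as $\partial_0\to k_{j\parallel}$, $\nabla_{x,y}\to-ik_{jx,jy}$, and $\nabla_z\to-m$. For even $n$, the generating current is
\begin{equation}
j^\lambda=c_nf^2\zeta^{2\ell}(\bm\zeta\times\partial^\lambda\bm\zeta)_3\,,\qquad\lambda=0,x\,,
\label{jev}
\end{equation}
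and for odd $n$ it is
\begin{align}
j^0&=\frac{c_nm}{4\pi^2}\,\zeta^{2\ell}\,\bm\zeta\cdot(\nabla_x\bm\zeta\times\nabla_y\bm\zeta)\,,\nonumber\\
j^x&=-\frac{c_nm}{4\pi^2}\,\zeta^{2\ell}\,\bm\zeta\cdot(\partial_0\bm\zeta\times\nabla_y\bm\zeta)\,.
\label{jodd}
\end{align}
The relative corrections are of order $\varepsilon^2$.

The case $n=4$ can be checked against the complete tree amplitude of Ecker and Unterdorfer for the final state $\pi^0\pi^0\pi^+\pi^-$ \cite{EU}. Up to terms proportional to $q^\lambda$, it reads
\begin{equation}
J^\lambda=\frac{(k_1+k_2)^2-m^2}{f^2}
\left[\frac{2k_3^\lambda}{2k_3\cdot q-t}-\frac{2k_4^\lambda}{2k_4\cdot q-t}\right].
\label{EU}
\end{equation}
At threshold this is $-\frac34(k_3-k_4)^\lambda/f^2$. The factor $-\frac34$ equals $2c_4$, as Eq.~(\ref{jev}) requires.

\section{Multi-Pion Continua}
\label{sec:cont}

\subsection{Dominant graphs}

By Eq.~(\ref{den}), each nucleon propagator contributes
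\begin{equation}
\frac{\frac12(1+\gamma^0)+O(\varepsilon)}{\delta_j+iQ_j}\,,\qquad
\delta_j=\frac{j(n-j)m^2}{2M}\,.
\end{equation}
The denominator is of order $\varepsilon m$ and is bounded away from zero on this scale. All vertices and pion propagators are regular at threshold. A graph with $h$ nucleon propagators is thus of order $mf^{-n}\varepsilon^{-h}$. The maximal value $h=n-1$ is reached only if the pions are absorbed one at a time. The leading vertices for this process are
\begin{equation}
V_j=-\frac{g_Am}{2f}\,\tau^{a_j}
\left[\sigma_z+\frac im(\sigma_xk_{jx}+\sigma_yk_{jy})\right].
\label{V}
\end{equation}

The currents in Eqs.~(\ref{jev},\ref{jodd}) can be odd under reversal of all $k_{jx}$, of all $k_{jy}$, or under each of these reflections. The phase space integral then selects the part of ${\cal N}$ with the same parities. The denominators are even under both reflections. Each odd parity therefore costs an explicit factor $k_{jx}/m$ or $k_{jy}/m$, and it does so in every graph. The ordering of the graphs by $h$ is unchanged, and the transverse terms in Eq.~(\ref{V}) are needed exactly once for each odd parity.

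Bose symmetry of ${\cal J}^\lambda$ cancels the $1/n!$ in Eq.~(\ref{cut}) against the orderings of the pions. With a relative error of order $\varepsilon$, we find
\begin{equation}
\im{\cal F}^\lambda=\frac12\int d\Phi_n\,
\frac{{\cal J}^\lambda_{a_1\ldots a_n}V_n\cdots V_1}{\prod_{j=1}^{n-1}(\delta_j+iQ_j)}\,.
\label{chain}
\end{equation}

\subsection{Spin and isospin}

The isospin tensor in ${\cal J}^\lambda$ is symmetric in the pions that carry no small derivative. To contract it, we replace their matrices $\tau^{a_j}$ by $\bm\tau\cdot\bm\zeta$ and apply the generating polynomial as a differential operator in $\bm\zeta$. Iteration of $\nabla_\zeta^2(\zeta^{2j}\zeta^a)=2j(2j+3)\zeta^{2j-2}\zeta^a$ gives
\begin{equation}
(\nabla_\zeta^2)^\ell\,\zeta^{2\ell}\zeta^a=A\,\zeta^a\,,\qquad
A=\tfrac13(2\ell+3)\,(2\ell+1)!\,.
\end{equation}

For even $n$, let the derivative act on pion $j$. We have
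\begin{equation}
(\bm\tau\cdot\bm\zeta)^{n-j}\tau^b(\bm\tau\cdot\bm\zeta)^{j-1}
=\zeta^{2\ell}\left[\zeta^b-(-1)^ji\epsilon^{abc}\zeta^a\tau^c\right].
\end{equation}
Applying $\epsilon^{3ab}\nabla_\zeta^a(\nabla_\zeta^2)^\ell$ yields $2iA(-1)^{j-1}\tau^3$. A single $\sigma_x$ at position $i$ in the product of the $\sigma_z$ gives $i(-1)^{i-1}\sigma_y$.

For odd $n$, let the two derivatives act on pions $i$ and $j$, which carry $\tau^b$ and $\tau^c$. The isoscalar part of the product of the $\tau$ matrices, antisymmetrized in $b$ and $c$, is $iS_{ij}\zeta^{2\ell}\epsilon^{abc}\zeta^a$, where
\begin{equation}
S_{ij}=(-1)^{i-j-1}\,{\rm sgn}(i-j)\,.
\end{equation}
The contraction yields $6iAS_{ij}$. The spin product is $iS_{ij}$ for $\sigma_x$ at $i$ and $\sigma_y$ at $j$. For a single $\sigma_y$ at $j$, it is $(-1)^{j-1}\sigma_y$. Direct summation shows that, for odd $n$,
\begin{equation}
\sum_jS_{ij}=0\,,\quad \sum_j(-1)^{j-1}S_{ij}=(-1)^i(2i-n-1)\,.
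\label{sums}
\end{equation}

The numerator of Eq.~(\ref{chain}) can now be written as $(g_Am/2f^2)^nX^\lambda$. For even $n$,
\begin{align}
X^0&=2Ac_nf^2\tau^3\,i\sum_j(-1)^{j-1}k_{j\parallel}\,,\nonumber\\
X^x&=2Ac_nf^2\tau^3\,\frac{\sigma_y}{m}\Big(\sum_j(-1)^jk_{jx}\Big)^2\,,
\label{Xev}
\end{align}
and for odd $n$,
\begin{align}
X^0&=\frac{3Ac_n}{2\pi^2m}\Big(\sum_{i,j}S_{ij}k_{ix}k_{jy}\Big)^2\,,\nonumber\\
X^x&=\frac{3Ac_n}{2\pi^2}\,i\sigma_y\sum_{i,j}S_{ij}k_{i\parallel}k_{jy}\sum_l(-1)^{l-1}k_{ly}\,.
\label{Xodd}
\end{align}

\subsection{Phase space}

To leading order the phase space is nonrelativistic, with $E=\sum_j\bm k_j^2/2m$. We evaluate the resulting function of $E$ by a Laplace transformation with weight $e^{-Er}$, which makes the momentum integrals Gaussian. This is related to the coordinate space treatment of the $2\pi$ and $3\pi$ tails in Ref.~\cite{CK}.

The transverse integrals give a factor $n^{-1}(m/2\pi r)^{n-1}$ and the covariance
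\begin{equation}
\langle k_{ix}k_{jx}\rangle=\langle k_{iy}k_{jy}\rangle=\frac mr\Big(\delta_{ij}-\frac1n\Big)\,.
\label{cov}
\end{equation}
In the longitudinal integrals, we write each denominator as the integral of $e^{-(\delta_j+iQ_j)(u_{j+1}-u_j)}$ over $u_{j+1}-u_j>0$. The delta function of $\sum_jk_{j\parallel}$ supplies the integral over $u_n$. The exponent becomes $i\sum_jk_{j\parallel}u_j-m^2D(u)/2M$, where
\begin{equation}
D(u)=\sum_{j=1}^{n-1}j(n-j)(u_{j+1}-u_j)=\sum_{j=1}^n(2j-n-1)u_j\,.
\end{equation}
Each $k_{j\parallel}$ integral now gives a normal density in $s_j=u_j\sqrt{m/r}$. A factor $k_{j\parallel}$ in $X^\lambda$ turns into $is_j\sqrt{m/r}$. The restriction $s_1<\dots<s_n$ gives $1/n!$ times the average over an ordered sample of $n$ independent standard normal variables. Including the remaining factor $2\pi(2m)^{-n}$ from $d\Phi_n$, we obtain
\begin{equation}
\int_0^\infty\! dE\,e^{-Er}\,\im{\cal F}^\lambda
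=\frac{2\pi^2a^n}{n\,n!\,m\,r^{n-1}}\left\langle X^\lambda e^{-\beta D(s)}\right\rangle,
\label{master}
\end{equation}
where
\begin{equation}
a=\frac{g_Am}{8\pi f^2}\,,\qquad \beta=\frac{\sqrt{m^3r}}{2M}\,.
\end{equation}

The term $1/n$ in Eq.~(\ref{cov}) drops out because $\sum_j(-1)^j=0$ for even $n$ and $\sum_jS_{ij}=0$ for odd $n$. The square in Eq.~(\ref{Xev}) averages to $nm/r$, and the square in Eq.~(\ref{Xodd}) to $n(n-1)m^2/r^2$. The average of the odd $X^x$ follows from Eq.~(\ref{sums}). With Eq.~(\ref{breit}), all four cases take the form
\begin{equation}
\int_0^\infty\! dE\,e^{-Er}\,\im G^{(n)}=\frac{C}{r^{\alpha+1}}\left\langle P(s)\,e^{-\beta D(s)}\right\rangle.
\label{lap}
\end{equation}
The constants are listed in Table~\ref{tab:C}. The weight $P$ is either 1 or one of
\begin{align}
P_v&=\frac1n\sum_j(-1)^js_j\,,\nonumber\\
P_s&=\frac1{n(n-1)}\sum_j(-1)^{j-1}(2j-n-1)s_j\,.
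\end{align}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $C/(c_na^n)$ & $\alpha$ & $P$ & $\nu$\\
\hline\hline
$G_E^v$ & $\dfrac{4\pi^2(n+1)f^2}{3n\sqrt m}$ & $n-\frac32$ & $P_v$ & $n$\\
$G_M^v$ & $\dfrac{8\pi^2(n+1)f^2M}{3n^2m^2}$ & $n-1$ & 1 & $n-1$\\
$G_E^s$ & 1 & $n$ & 1 & $n-1$\\
$G_M^s$ & $\dfrac{2M}{n\sqrt m}$ & $n-\frac12$ & $P_s$ & $n$\\[1ex]
\hline
\end{tabular}
\caption{Parameters of the $n$-pion continuum. Here $n$ is even for $G^v$ and odd for $G^s$.}
\label{tab:C}
\end{table}

Both weights are positive. In terms of the gaps $g_j=s_{j+1}-s_j$,
\begin{equation}
P_v=\frac1n\sum_{j\,\rm odd}g_j\,,\quad
P_s=\frac{\sum_{j\,\rm even}jg_j+\sum_{j\,\rm odd}(n-j)g_j}{n(n-1)}\,.
\label{gaps}
\end{equation}
To find their averages, fix one of the $n$ variables at the value $s$ and put $b={\rm erf}(s/\sqrt2)$. The number $j-1$ of variables below $s$ is binomial with probability $(1+b)/2$. For even $n$, the mean of $(-1)^j$ is $b^{n-1}$. For odd $n$, the mean of $(-1)^{j-1}(2j-n-1)$ is $(n-1)b^{n-2}$. In both cases,
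\begin{equation}
\langle P_{v,s}\rangle=I_\ell\equiv\int_{-\infty}^\infty\frac{ds}{\sqrt{2\pi}}\,s\,e^{-s^2/2}\,{\rm erf}^{\,2\ell+1}\!\Big(\frac s{\sqrt2}\Big)\,.
\end{equation}
Partial integration gives $I_0=\pi^{-1/2}$ and $I_1=6\pi^{-3/2}\arcsin\frac13$.

\section{Spectral Functions}
\label{sec:sf}

\subsection{General result}

For a further standard normal variable $Z$, one has the identity $e^{-\beta D}=\langle\exp(-\beta^2D^2/2Z^2)\rangle_Z$. Since $\beta^2$ is linear in $r$, the right-hand side of Eq.~(\ref{lap}) is a superposition of terms $r^{-\alpha-1}e^{-r\Delta}$ with $\Delta=m^3D^2/8M^2Z^2$. Such a term is the transform of $(E-\Delta)_+^\alpha/\Gamma(\alpha+1)$, where $(\cdot)_+$ denotes the positive part. We arrive at our main result, valid for all $n\ge2$:
\begin{equation}
\boxed{\;\im G^{(n)}=\frac{C\,\langle P\rangle\,E^\alpha}{\Gamma(\alpha+1)}\;R(\xi)\,\big[1+O(m/M)\big]\;}
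\label{main}
\end{equation}
with the scaling function
\begin{equation}
R(\xi)=\frac1{\langle P\rangle}\left\langle P\,\Big(1-\frac{D^2}{\xi Z^2}\Big)_+^\alpha\right\rangle.
\label{R}
\end{equation}
We call Eq.~(\ref{main}) with $R=1$ the static law.

Because $P$ is positive, $R$ increases strictly from 0 to 1. For every $n$, the static law thus overestimates the magnitude of the continuum. The sign of the continuum is $(-1)^\ell$. For $n\ge3$ we have $\alpha\ge5/2$, so the magnitude is a convex function of $E$ and has no shoulder.

The function $R$ can be enclosed by one-dimensional integrals. Both $P$ and $D$ depend only on $s_j-\bar s$, where $\bar s$ is the sample mean. Write this vector as $\rho\,\hat s$, with $\hat s$ a unit vector in $n-1$ dimensions. Including the weight $P$, the variable $w=\rho^2/Z^2$ has a density proportional to $w^{\nu/2-1}(1+w)^{-(\nu+1)/2}$, with $\nu$ from Table~\ref{tab:C}. Therefore $R$ is the average of $\varphi(\xi/D(\hat s)^2)$ with weight $P(\hat s)$, where
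\begin{equation}
\varphi(z)=\frac{z^{\nu/2}}{B(\frac\nu2,\frac12)}\int_0^1du\,\frac{u^{\nu/2-1}(1-u)^\alpha}{(1+zu)^{(\nu+1)/2}}\,.
\label{phi}
\end{equation}
The Cauchy--Schwarz inequality gives $D(\hat s)^2\le n(n^2-1)/3$. The triangle inequality gives
\begin{equation}
\rho\le\sum_jg_j\sqrt{j(n-j)/n}\le D/\sqrt{n(n-1)}\,,
\end{equation}
with equality if only $g_1$ or only $g_{n-1}$ is nonzero. Since $\varphi$ is increasing,
\begin{equation}
\varphi\Big(\frac{3\xi}{n(n^2-1)}\Big)\le R(\xi)\le\varphi\Big(\frac{\xi}{n(n-1)}\Big)\,.
\label{encl}
\end{equation}

By Eq.~(\ref{phi}), $\xi^{-\nu/2}R$ is a power series in $-\xi$ with positive coefficients and radius of convergence $n(n-1)$. Its nearest singularity is therefore at $\xi=-n(n-1)$, that is, at
\begin{equation}
t_c=n^2m^2-\frac{n^2(n-1)\,m^4}{4M^2}\,.
\label{tc}
\end{equation}
For $n=2,3,4,5$, this gives $t_c/m^2\simeq3.98$, 8.90, 15.7, and 24.4.

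The behavior at $\xi\to0$ follows from Eq.~(\ref{lap}) at large $\beta$. In this limit, the density of the gaps can be replaced by its value $n!/[\sqrt n\,(2\pi)^{(n-1)/2}]$ at the origin. The gap integrals are then elementary and give
\begin{equation}
R\to\frac{\kappa\,\sqrt n\;\Gamma(\alpha+1)\,(\xi/2)^{\nu/2}}
{\langle P\rangle\,(2\pi)^{(n-1)/2}(n-1)!\;\Gamma(\alpha+1+\frac\nu2)}\,.
\end{equation}
Here $\kappa=1$, $2H/n^2$, and $2H/[n(n-1)]$ for $P=1$, $P_v$, and $P_s$, respectively, with $H=1+\frac13+\dots+\frac1{2\ell+1}$. Directly at threshold, the continuum rises as $E^{(3n-3)/2}$ for even $n$ and as $E^{(3n-1)/2}$ for odd $n$.

\subsection{Two and three pions}

For $n=2$, the static laws are
\begin{equation}
\im G_E^v=\frac{g_A^2m^{3/2}E^{1/2}}{16\pi f^2}\,,\qquad
\im G_M^v=\frac{g_A^2ME}{32f^2}\,.
\end{equation}
They agree with the leading threshold terms of Eqs.~(9,10) in Ref.~\cite{BKM}. With $z=\sqrt{\xi/2}$, Eq.~(\ref{phi}) gives $R=1-z^{-1}\arctan z$ and $R=\frac2\pi[(1+z^{-2})\arctan z-z^{-1}]$, respectively. These are the functions that appear in the projected nucleon Born terms \cite{FF}.

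For $n=3$, the static laws are
\begin{equation}
\im G_E^s=\frac{g_A^3(mE)^3}{3072\pi^3f^6}\,,\qquad
\im G_M^s=\frac{g_A^3M(mE)^{5/2}}{1440\pi^4f^6}\,.
\end{equation}
Both agree with the leading heavy baryon terms in Eqs.~(20,21) of Ref.~\cite{KP}. To verify this, note that the double integral there tends to $\pi^2mE^3/81$, and the magnetic integral to $\frac{1536}{5}g_A^2m^{11/2}E^{5/2}$. Eq.~(\ref{tc}) reproduces the anomalous threshold at $8.90\,m^2$ found in Ref.~\cite{BKM}. At $E=m/4$, Eq.~(\ref{encl}) gives $0.41<R<0.47$ for $G_E^s$. This is in line with the reduction found numerically in Ref.~\cite{KP}.

\subsection{Four and five pions}

The first new cases of Eq.~(\ref{main}) are
\begin{align}
\im G_E^{v\,(4)}&=-2\arcsin\!\big(\tfrac13\big)\,\frac{f^2a^4E^{5/2}}{\sqrt m}\,R\,,\nonumber\\
\im G_M^{v\,(4)}&=-\frac{5\pi^2}{96}\,\frac{f^2Ma^4E^3}{m^2}\,R\,,\nonumber\\
\im G_E^{s\,(5)}&=-\frac7{1920}\,a^5E^5\,R\,,\nonumber\\
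\im G_M^{s\,(5)}&=-\frac{8\arcsin(\frac13)}{225\pi^2}\,\frac{Ma^5E^{9/2}}{\sqrt m}\,R\,.
\label{n45}
\end{align}
Their sign is opposite to that of the $2\pi$ and $3\pi$ continua. Table~\ref{tab:num} lists the coefficients for $m=139.57$~MeV, $M=938.9$~MeV, $f=92.2$~MeV, and $g_A=1.3$. We use these values in the following.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$n$ & $\im G_E^{(n)}$ & $\im G_M^{(n)}$\\
\hline\hline
2 & $7.7\times10^{-2}$ & $8.1\times10^{-1}$\\
3 & $2.8\times10^{-4}$ & $1.3\times10^{-3}$\\
4 & $-5.9\times10^{-5}$ & $-3.0\times10^{-4}$\\
5 & $-8.5\times10^{-8}$ & $-1.9\times10^{-7}$\\
\hline
\end{tabular}
\caption{Coefficients of $(E/m)^\alpha$ in the static law.}
\label{tab:num}
\end{table}

\section{Constraints at Physical Masses}
\label{sec:bound}

Eq.~(\ref{main}) is asymptotic in $m/M$. We now bound the full expression (\ref{cut}) for $n=4,5$ and $0\le E\le m/2$. In this section, we set $m=1$ and work in the rest frame of $q$. For a real four-vector, we define $|k|=|k^0|+|\bm k|$, so that $\|\slashed k\|\le|k|$ and $|k\cdot k'|\le|k||k'|$.

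\emph{Projection.} Let $v=(p+p')/2\bar M$. Since $\bm v$ is imaginary and $v^0=0$, the matrices $\Lambda=(\slashed p+M)/2M$ and $\Lambda'=(\slashed p'+M)/2M$ are orthogonal projectors. They obey $\Lambda\Lambda'\Lambda=(\bar M/M)^2\Lambda$. The Gordon identity gives $\Lambda'\,v\cdot{\cal F}\,\Lambda=(M/\bar M)G_E\Lambda'\Lambda$. Therefore
\begin{equation}
|\im G_E^{(n)}|\le\frac1{2\,n!}\int d\Phi_n\sum_{a_1\ldots a_n}|v\cdot{\cal J}|\;\|{\cal N}\|\,.
\label{proj}
\end{equation}

\emph{Nucleon amplitude.} Every subset of the pions has $|\bm K|\le\frac12\sqrt{\mu^2-n^2}<1.15$. In the numerator of a nucleon propagator, $\bar M\slashed v+(\Omega_j-\mu/2)\gamma^0$ has norm at most $M$. The whole numerator thus has norm at most $2M+|\bm K|<14.7$. By Eq.~(\ref{den}), the propagator is bounded by $14.7/[j(n-j)]$.

We assign the weight $|k_j|/2f$ to each external pion. This bounds both the first-order field $\bm\chi_1$ and its derivative, since $|k_j|\ge1$. Concavity of $\ln|k_j|={\rm arcosh}\,\omega_j$ gives $\prod_j|k_j|\le W_n$, with $W_4=7.25$ and $W_5=9.2$. In units of these weights, and for a given assignment of pions to the legs, Eq.~(\ref{eom}) bounds the third-order field $\bm\chi_3$ by $6/8$. Three pions have $|K|<4.8$, so $\partial\bm\chi_3$ is bounded by 3.6.

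We insert $\bm\chi_1+\bm\chi_3$ into Eq.~(\ref{L}). The vertices that absorb one to four pions, including the pion pole terms, are bounded by
\begin{align}
&b_1=g_A\,,\qquad b_2=1\,,\qquad b_3=(3.6+1)g_A\,,\nonumber\\
&b_4=3.6+0.75+1\,.
\end{align}
The five-pion vertex is isovector and does not contribute to $G^s$. The sum over all graphs then obeys
\begin{equation}
\|{\cal N}\|\le\frac{n!\,W_n}{(2f)^n}\,B_n\,,\qquad B_n=\sum_{i=1}^4b_iT_{n-i}\,,
\end{equation}
where $T_0=1$, $T_j=0$ for $j<0$, and
\begin{equation}
T_j=\frac{14.7}{j(n-j)}\sum_{i=1}^4b_iT_{j-i}\,,\qquad 0<j<n\,.
\end{equation}
For $n=4$, the $T_j$ are 6.37, 34.1, and 278, and $B_4<440$. For $n=5$, they are 4.78, 17.7, 82.6, and 584, and $B_5<980$. Thus $\|{\cal N}\|\le4785/f^4$ and $\|{\cal N}\|\le33810/f^5$, respectively.

\emph{Currents.} For $n=4$, the current is a sum of six isospin tensors $\epsilon^{3a_ia_j}\delta^{a_ka_l}$. Each has six nonzero components and multiplies a permutation of Eq.~(\ref{EU}), up to a phase. In that equation, $t-2k_j\cdot q\ge8$, $(k_1+k_2)^2\le6.25$, and $|\bm k_j|\le1.458\sqrt E$. Hence
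\begin{equation}
\sum_{a_1\ldots a_4}|v\cdot{\cal J}|\le36\times3.83\,\sqrt E/f^2\,.
\end{equation}
For $n=5$, each isospin value must occur an odd number of times, which leaves 60 components. The fifth-order part of Eq.~(\ref{j}) has three terms with $\partial\bm\chi_3$ and one term with $3\chi_1^2$. Hadamard's inequality for the determinants gives
\begin{equation}
\sum_{a_1\ldots a_5}|v\cdot{\cal J}|\le60\,\frac{5!\,W_5}{(2f)^5}\,\frac{3\times3.6+3}{3\pi^2}<\frac{60\times16.1}{f^5}\,.
\end{equation}

\emph{Phase space.} Let $\mu_j$ be the invariant mass of the first $j$ pions and $e_j=\mu_j-\mu_{j-1}-1$, so that $\sum_{j=2}^ne_j=E$. Iterating the two-body phase space gives
\begin{equation}
\Phi_n=\frac{\pi^{2-n}}{(4\pi)^{n-1}\mu}\int de_2\cdots de_{n-1}\prod_{j=2}^nl_j\,.
\end{equation}
The decay momenta obey
\begin{align}
l_j^2&=\frac{e_j(e_j+2)(2\mu_j-e_j)(2\mu_j-e_j-2)}{4\mu_j^2}\nonumber\\
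&\le2e_j\,e^{e_j/2}\,\frac{2j-1}{2j+1}\,,
\end{align}
where we used $\mu_j\le j+\frac12$. The remaining integral is of Dirichlet type, and
\begin{equation}
\Phi_n\le\sqrt{\frac3{2n+1}}\;
\frac{e^{1/8}(\pi/2)^{(n-1)/2}\,E^{(3n-5)/2}}{n\,(4\pi)^{n-1}\pi^{n-2}\,\Gamma(\frac{3n-3}2)}\,.
\end{equation}
This gives $\Phi_4\le1.42\times10^{-6}E^{7/2}$ and $\Phi_5\le3.2\times10^{-9}E^5$.

We insert these estimates into Eq.~(\ref{proj}), with $f^{-6}<12.04$ and $f^{-10}<63.2$. Restoring $m$, we obtain for $E\le m/2$
\begin{align}
|\im G_E^{v\,(4)}|&\le0.24\,(E/m)^4\,,\nonumber\\
|\im G_E^{s\,(5)}|&\le0.028\,(E/m)^5\,.
\label{bound}
\end{align}
These inequalities hold for the complete covariant leading-order amplitudes. They make no use of cancellations between graphs and are correspondingly generous.

\section{Pion Cloud of the Nucleon}
\label{sec:cloud}

The bump in $G_E^n$ near $-t=0.3$~GeV$^2$ was reproduced in Ref.~\cite{Hammer} with three additional poles. An isoscalar pole at 0.13~GeV$^2$ was associated with the $3\pi$ threshold, where no enhancement is found \cite{BKM,KP}. An isovector pole at 0.30~GeV$^2$ and an isoscalar pole at 0.54~GeV$^2$ were associated with the $4\pi$ and $5\pi$ thresholds. Eq.~(\ref{bound}) covers the corresponding regions $0.31\le t\le0.39$~GeV$^2$ and $0.49\le t\le0.59$~GeV$^2$.

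In a dispersion relation subtracted at $t=0$, such a region contributes
\begin{equation}
|\delta G(t)|\le\frac2\pi\int_0^{m/2}\frac{dE}{\mu}\,|\im G^{(n)}|
\end{equation}
for every $t\le0$. Eq.~(\ref{bound}) then gives
\begin{equation}
|\delta G_E^{v\,(4)}|<2.4\times10^{-4}\,,\qquad |\delta G_E^{s\,(5)}|<10^{-5}\,.
\end{equation}
Near the proposed bump, $G_E^n$ is about 0.05. The two threshold regions together can change it by at most half a percent. At leading order, they cannot account for the effective poles. The static law suggests that the actual effect is much smaller, about $2\times10^{-7}$ for four pions.

The asymptotic result also gives the multi-pion tails of the charge density,
\begin{equation}
\rho^{(n)}(r)=\frac1{4\pi^2r}\int dt\,e^{-r\sqrt t}\,\im G_E^{(n)}(t)\,.
\end{equation}
At large $r$, this is $nm\,e^{-nmr}/2\pi^2r$ times Eq.~(\ref{lap}). In the static limit, the ratio of the $4\pi$ and $2\pi$ tails is
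\begin{equation}
\frac{\rho^{(4)}}{\rho^{(2)}}\to-\frac{15}{4\pi}\arcsin\!\big(\tfrac13\big)\left(\frac{a\,e^{-mr}}{r}\right)^2,
\end{equation}
with $a\simeq0.17$~fm. At $r=2$~fm, where the formula is only an estimate, the ratio is about $-2\times10^{-4}$. The $4\pi$ tail is tiny and reduces the isovector density. This supports the compact pion cloud obtained from the $2\pi$ continuum in Refs.~\cite{HDM,Hammer}.

\section{Summary \& Outlook}

We have extended the calculation of the pionic continua near threshold from two and three pions to any number of pions. Eq.~(\ref{main}) gives the electric and magnetic spectral functions in both isospin channels in terms of $g_A$, $f$, and the two masses. Every continuum has an anomalous threshold close to the normal one, but a shoulder arises only for two pions. The signs alternate within each isospin channel, and the static law always overestimates the magnitude. At physical masses, the leading-order $4\pi$ and $5\pi$ threshold regions are too weak to explain a bump in $G_E^n$.

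These results refer to leading order in ChPT. They do not include vector mesons, the $\Delta$ resonance, or higher-order vertices. For three pions, the second-order vertices contribute about as much as the leading term \cite{KP}, and corrections of similar relative size should be expected here. The bound (\ref{bound}) is restricted to the first 70~MeV above each threshold. We have not performed a new fit, and the data-based $2\pi$ continuum of Ref.~\cite{Hof} is unaffected.

A natural next step is to match Eq.~(\ref{n45}) to the $\omega\pi$ and $a_1\pi$ contributions at higher masses. The same method should also apply to the axial, scalar, and gravitational form factors.

\end{document}
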